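\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Fo{\mathscr{F}}
\def\Ham{\mathscr{H}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\En{\mathcal{E}}
\def\gl{\mathfrak{gl}}
\def\End{\operatorname{End}}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newenvironment{Proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf On the spectrum and submodules of the\\ spin Calogero--Moser system at infinity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine the structure of the Yangian action on the multicomponent Fock space of the spin Calogero--Moser system. The spectrum of all the Hamiltonians is computed. They are diagonalizable exactly when the coupling constant is not a negative rational number. For all such couplings and arbitrary complex zero modes we list every Yangian submodule. A necessary and sufficient condition for complete reducibility follows. At the remaining couplings the composition factors are obtained from highest weight modules.
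\end{abstract}

\section{Introduction}
The Calogero--Moser--Sutherland (CMS) model of $N$ bosons with $s$ spin states carries an action of the Yangian $Y(\gl_s)$, whose center supplies the commuting Hamiltonians \cite{B}. For finite $N$ and positive coupling, K.~Takemura and D.~Uglov \cite{TU} decomposed the space of states into irreducible tensor products of evaluation modules. Uglov \cite{U} also studied a fermionic limit of the model.

The bosonic limit of the scalar system was constructed by M.~Nazarov and E.~Sklyanin \cite{NS} and by A.~Sergeev and A.~Veselov \cite{SV}. S.~Khoroshkin, M.~Matushko and E.~Sklyanin \cite{KMS} treated the spin case, recovering the collective field Hamiltonian of \cite{AMY}. Their main theorem says that certain integrals of vertex operators define a representation of $Y(\gl_s)$ in the multicomponent Fock space. It depends on the coupling $\beta\ne0$ and on zero modes $\lambda_1,\dots,\lambda_s\in\C$, which replace the numbers of particles of each spin. Other constructions of this action were given in \cite{N,KM}. To our knowledge its decomposition has not been found.

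In this paper we identify the representation, with no genericity assumption. Let $s\ge2$, and let $\Fo$ be the sector of total charge $N=\lambda_1+\dots+\lambda_s$. We show that $\Fo$ is filtered by explicit infinite-dimensional tensor products $\M_\mu$, one for each partition $\mu$. The filtration splits exactly when $\beta\notin\Q_{<0}$ (Theorem \ref{th1}). We decide for all parameters when $\M_\mu$ is irreducible (Theorem \ref{th2}), and for $\beta\notin\Q_{<0}$ we find all submodules of $\Fo$ (Theorem \ref{th3}). As a result, $\Fo$ is completely reducible if and only if
\begin{equation}\label{crit}
\beta\notin\Q_{<0},\qquad \lambda_a\notin\Z\ \text{ for all } a,\qquad N+k/\beta\notin\Z_{\ge0}\ \text{ for all } k=1,2,\dots
\end{equation}
(Theorem \ref{th4}). The last two obstructions have no counterpart in the finite model with $\beta>0$. Similar special values of $N$ occur for Jack--Laurent functions \cite{SV2}. For $\beta\in\Q_{<0}$ we reduce the composition factors to highest weight theory (Theorem \ref{th5}). At these couplings we do not determine the extensions between the factors.

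The modules $\M_\mu$ are continuations of those in \cite{TU}. Irreducibility is not preserved by continuation, and $\M_\mu$ in general has no highest vector. So the known results on finite-dimensional \cite{Mo2,NT} or highest weight \cite{FRZ} tensor products do not apply directly. We use instead the fact that an $R$-matrix at coinciding parameters is a permutation. This idea comes from \cite{KMT,NT,KKKO}. Here it is applied to the monodromy matrix together with the residue of its inverse, which determines all submodules. Section 4.4 uses Mathieu's twisted localization \cite{Ma}.

\section{CMS model and Yangian modules}
\subsection{The finite system and its limit}
Throughout, $s\ge2$, $\beta\in\C\setminus\{0\}$ and $\alpha=1/\beta$. The standard basis of $\Z^s$ is $\epsilon_1,\dots,\epsilon_s$, and $|\nu|=\sum_a\nu_a$.

The Yangian $Y=Y(\gl_s)$ is generated by the coefficients of $t^{ab}(u)=\delta_{ab}+\sum_{k\ge0}t^{ab}_ku^{-k-1}$, with relations
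$$(u-v)[t^{ab}(u),t^{cd}(v)]=t^{cb}(u)t^{ad}(v)-t^{cb}(v)t^{ad}(u)$$
and coproduct $t^{ab}(u)\mapsto\sum_ct^{ac}(u)\otimes t^{cb}(u)$. The elements $t_0^{ab}$ span a copy of $\gl_s$, to which all weights refer. The quantum determinant $\Delta(u)=1+\sum_{k\ge0}\Delta_ku^{-k-1}$ is central and group-like \cite{Mo}. Its coefficients are the Hamiltonians.

Let $\Lambda^{s,N}$ be the space of symmetric tensors in $(\C^s\otimes\C[x])^{\otimes N}$. The Yangian acts on it by
\begin{equation}\label{fin}
t^{ab}(u)=\delta_{ab}+\sum_i\frac{E^{ab}_i}{u+\alpha D_i},\qquad
D_i=x_i\frac{\partial}{\partial x_i}+\beta\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-K_{ij}).
\end{equation}
Here $K_{ij}$ exchanges $x_i$ and $x_j$, and the matrix unit $E_i^{ab}$ acts on the $i$-th spin. We identify a tensor of weight $\nu$ with its coefficient at $e_1^{\otimes\nu_1}\otimes\dots\otimes e_s^{\otimes\nu_s}$. This is a polynomial symmetric in each of $s$ groups of variables, of sizes $\nu_1,\dots,\nu_s$.

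For $\nu\in\C^s$ let $\Fo_\nu$ be a copy of $\C[p_{n,a}]$, where $n\ge1$, $1\le a\le s$ and $\deg p_{n,a}=n$. Let $p_{0,a}$ act on $\Fo_\nu$ by $\nu_a$, and put $\phi_a^-(z)=\sum_{n\ge0}p_{n,a}z^{-n}$. The vertex operators $V_a^{\pm1}(z):\Fo_\nu\to\Fo_{\nu\mp\epsilon_a}[z]$ are the substitutions $p_{n,a}\mapsto p_{n,a}\pm z^n$. With $\oint$ denoting the formal residue, set
\begin{align*}
(Df)(z)&=z\frac{\partial f}{\partial z}+\beta z\sum_c\oint\frac{d\xi}{\xi^2}\,\frac{\phi_c^-(\xi)}{1-z/\xi}\,V_c^{-1}(\xi)V_c(z)f(\xi),\\
T_k^{ab}&=(-\alpha)^k\oint\frac{dz}{z}\,\phi_a^-(z)V_a^{-1}(z)D^kV_b(z).
\end{align*}
We start from the following result of \cite[Section 3.2]{KMS}; see also \cite[Section 3]{KM}.

\medskip\noindent{\bf Theorem.} {\it For every $\lambda\in\C^s$ the assignment $t_k^{ab}\mapsto T_k^{ab}$ is a representation of $Y$ in $\bigoplus_{\nu\in\lambda+\Z^s}\Fo_\nu$. For $\nu\in\Z^s_{\ge0}$, evaluation of $p_{n,a}$ at the $n$-th power sum of the $a$-th group of variables intertwines this action with \eqref{fin}.}
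\medskip

The operator $T_k^{ab}$ maps $\Fo_\nu$ to $\Fo_{\nu+\epsilon_a-\epsilon_b}$, so it preserves $|\nu|$. It therefore suffices to study
$$\Fo=\bigoplus_{\nu\in\lambda+\Z^s,\ |\nu|=N}\Fo_\nu,\qquad N=|\lambda|.$$
The formulas show that $T_k^{ab}$ preserves the degree and that its matrix entries are polynomials in $\nu$. An identity polynomial in $\nu$ holds on $\C^s$ once it holds whenever all $\nu_a$ are large integers. We call this argument \emph{continuation}.

\subsection{Evaluation modules}
For a $\gl_s$-module $X$ and $h\in\C$, let $X(h)$ be the $Y$-module with $t^{ab}(u)=\delta_{ab}+E^{ab}/(u+h)$. Let $S^m$ be the $m$-th symmetric power of $\C^s$. In its basis $|w\rangle=\prod_ay_a^{w_a}/w_a!$ we have
\begin{equation}\label{W}
E^{aa}|w\rangle=w_a|w\rangle,\qquad E^{ab}|w\rangle=(w_a+1)\,|w+\epsilon_a-\epsilon_b\rangle\quad(a\ne b).
\end{equation}
For $n\in N+\Z$ the same formulas define a module $W^n$ with basis $|w\rangle$, where $w\in\lambda+\Z^s$ and $|w|=n$. Modules of this kind are well known \cite{BL}. For $\lambda\in\Z^s$ and $n\ge0$, the module $S^n$ is a quotient of $W^n$. Put $J(w)=\{a: w_a\in\Z_{<0}\}$.

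\begin{Lemma}\label{lemW}
Every submodule of $W^n$ is spanned by basis vectors. The submodule generated by $|w\rangle$ is spanned by the $|w'\rangle$ with $J(w')\supseteq J(w)$. In particular, $W^n$ is irreducible if and only if no $\lambda_a$ is an integer. If some $\lambda_a$ is an integer and $n\ne-1$, then $W^n$ is not completely reducible.
\end{Lemma}
\begin{Proof}
The weight spaces are one-dimensional. A step $w\mapsto w+\epsilon_a-\epsilon_b$ has coefficient zero in \eqref{W} exactly when it takes $w_a$ from $-1$ to $0$. Any two weights are joined by a path on which every coordinate is monotone. This describes the submodules. For the last claim choose $w$ with $w_a=0$ and $w_b\ne-1$ for some $b\ne a$. Then $|w\rangle$ lies outside the submodule given by $w_a<0$, while $E^{ba}|w\rangle$ is a nonzero vector in it.
\end{Proof}

On $S^n(h)$ the series $\Delta(u)$ acts by $(u+h+n)/(u+h)$, as one sees on the highest vector. By continuation the same holds on $W^n(h)$.

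The \emph{string} of $S^m(h)$ is the set $\{h,h+1,\dots,h+m-1\}$. Two strings are \emph{linked} if their union is a string and neither contains the other.

\section{Spectrum of the limiting system}
\subsection{A filtration of the Fock space}
Let $\mu$ be a partition of length $\ell$, with conjugate $\mu'$, and let $m_k$ be the multiplicity of the part $k$. Put
$$\eta_i=\alpha\mu_i+N-i,\qquad h_0=0,\qquad h_k=\alpha k+N-\mu_k'\quad(k\ge1),$$
and define
\begin{equation}\label{M}
\M_\mu=\cdots\otimes S^{m_2}(h_2)\otimes S^{m_1}(h_1)\otimes W^{N-\ell}(0),
\end{equation}
omitting the factors with $m_k=0$. The string of the $k$-th factor is $I_k=\{\eta_i:\mu_i=k\}$.

The space $\Fo_\nu$ has a basis of products $m_{\rho^1}\cdots m_{\rho^s}$ of monomial symmetric functions, one in each group of variables. The \emph{shape} of such a product is the partition $\rho^1\cup\dots\cup\rho^s$. Let $\Fo_{\le\mu}$ and $\Fo_{<\mu}$ be the spans in $\Fo$ of the basis vectors of shape $\le\mu$ and $<\mu$, in the dominance order on partitions of $|\mu|$.

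\begin{Prop}\label{filt}
For all $\beta$ and $\lambda$ these subspaces are submodules, and $\Fo_{\le\mu}/\Fo_{<\mu}\cong\M_\mu$.
\end{Prop}
\begin{Proof}
For a basis vector of $\Fo_\nu$ of shape $\mu$, let $w_{k,a}$ be the multiplicity of $k$ in $\rho^a$, and let $w_{0,a}=\nu_a-\ell(\rho^a)$. Send this vector to $\cdots\otimes|w_1\rangle\otimes|w_0\rangle$. This is a bijection onto the basis of $\M_\mu$. The matrix entries of both actions are polynomials in $\nu$. By continuation it suffices to prove the claim for the finite action \eqref{fin}, with all $\nu_a$ large integers.

Let $x^\gamma$ be a monomial whose nonzero exponents form $\mu$. Modulo monomials of smaller shape, $\frac{x_i}{x_i-x_j}(1-K_{ij})x^\gamma$ equals $x^\gamma$ if $\gamma_j<\gamma_i$, equals $-K_{ij}x^\gamma$ if $\gamma_j>\gamma_i$, and vanishes otherwise. So the filtration is invariant, and
$$\alpha D_ix^\gamma\equiv h_{\gamma_i}x^\gamma-\sum_{j:\ \gamma_j>\gamma_i}K_{ij}x^\gamma.$$
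It follows that
$$(u+\alpha D_i)^{-1}x^\gamma\equiv\sum\frac{K_{ij_r}\cdots K_{ij_1}x^\gamma}{(u+h_{k_0})\cdots(u+h_{k_r})},$$
where $k_0=\gamma_i$, $k_t=\gamma_{j_t}$, and the sum is over all $r\ge0$ and all $j_1,\dots,j_r$ with $k_0<\dots<k_r$.

Now pass from $S_N$-invariants to coinvariants, that is, to polynomials in the classes $y_{k,a}$ of $e_a\otimes x^k$. Our basis vector becomes $N!\prod y_{k,a}^{w_{k,a}}/w_{k,a}!$. Suppose the particles $i,j_1,\dots,j_r$ have spins $b,c_1,\dots,c_r$. The corresponding term, followed by $E_i^{ab}$, replaces
$$y_{k_0,b}\,y_{k_1,c_1}\cdots y_{k_r,c_r}\quad\text{by}\quad y_{k_0,c_1}\,y_{k_1,c_2}\cdots y_{k_r,a}.$$
Hence, with $E^{ab}_{(k)}=y_{k,a}\,\partial/\partial y_{k,b}$,
$$t^{ab}(u)\equiv\delta_{ab}+\sum_{k_0<\dots<k_r}\ \sum_{c_1,\dots,c_r}\frac{E_{(k_r)}^{ac_r}\cdots E_{(k_1)}^{c_2c_1}E_{(k_0)}^{c_1b}}{(u+h_{k_0})\cdots(u+h_{k_r})}.$$
This is the iterated coproduct acting in \eqref{M}.
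\end{Proof}

\subsection{Hamiltonians}
Since $\Delta(u)$ is group-like, it acts on $\M_\mu$ by the scalar
\begin{equation}\label{spec}
\Delta_\mu(u)=\frac{u+N-\ell}{u}\prod_{i=1}^{\ell}\frac{u+\eta_i+1}{u+\eta_i}.
\end{equation}
The second Hamiltonian of \cite[Section 3.3]{KMS} is
$$\Ham=\beta^2\left(\Delta_2-\Delta_0\Delta_1+\Delta_1+\tfrac13\Delta_0^3-\tfrac12\Delta_0^2+\tfrac16\Delta_0\right).$$
Expanding $\log\Delta_\mu(u)$ gives its value on $\M_\mu$:
$$\En_\mu=\sum_i\mu_i\bigl(\mu_i+2\beta(N-i)\bigr)+\tfrac16\beta^2N(N-1)(2N-1).$$

\begin{Th}\label{th1}
For all $\beta$ and $\lambda$ the joint spectrum of the Hamiltonians on $\Fo$ consists of the series \eqref{spec}. The following are equivalent:
\begin{enumerate}
\item[(i)] $\beta\notin\Q_{<0}$;
\item[(ii)] $\Fo\cong\bigoplus_\mu\M_\mu$;
\item[(iii)] $\Ham$ is diagonalizable on $\Fo$.
\end{enumerate}
When they hold, the vectors $\Pi_\mu(m_{\rho^1}\cdots m_{\rho^s})$, where $\mu$ is the shape and
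$$\Pi_\mu=\prod_{\kappa<\mu}\frac{\Ham-\En_\kappa}{\En_\mu-\En_\kappa},$$
form a joint eigenbasis of all the Hamiltonians.
\end{Th}
\begin{Proof}
The first claim follows from Proposition \ref{filt}. For $\kappa<\mu$ we have $\sum\mu_i^2>\sum\kappa_i^2$ and $\sum i\mu_i<\sum i\kappa_i$. Thus $\En_\mu-\En_\kappa=A+\beta B$ with positive integers $A,B$, and under (i) the operator $\Pi_\mu$ is defined. It commutes with $Y$, kills $\Fo_{<\mu}$, and induces the identity on $\Fo_{\le\mu}/\Fo_{<\mu}$. So it embeds $\M_\mu$ in $\Fo$. The listed vectors are unitriangular in the monomial basis, which proves (ii) and the last claim. Clearly (ii) implies (iii). For each $\beta\in\Q_{<0}$ a Jordan block of $\Ham$ is found in Appendix A.2.
\end{Proof}

\section{Submodules of the Fock space}
\subsection{The $R$-matrix}
Let $X$ be a tensor product of modules $S^n(g)$ and $W^n(g)$, with parameters $g_1,\dots,g_r$ and finite-dimensional weight spaces. The operator
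$$L_X(u)=(u+g_1)\cdots(u+g_r)\sum_{a,b}E^{ba}\otimes t^{ab}(u)$$
on $\C^s\otimes X$ is polynomial in $u$ and commutes with $\gl_s$. Also $L_{X\otimes X'}=L_{X'}L_X$.

Fix $S=S^m(h)$ with $m\ge1$, and let $I$ be its string. On $(\C^s)^{\otimes m}\otimes X$ put
$$R_X(\zeta)=L_1(\zeta-h-m+1)\,L_2(\zeta-h-m+2)\cdots L_m(\zeta-h),$$
where $L_i$ is $L_X$ acting on the $i$-th copy of $\C^s$ and on $X$. The next lemma is the fusion construction of \cite{KRS}, continued to $W^n$. It is proved in Appendix A.1.

\begin{Lemma}\label{lemR}
The operator $R_X(\zeta)$ preserves $S\otimes X$. Regard it as an operator on this space, and write $R_X=R_X(0)$.
\begin{enumerate}
\item[(i)] We have $R_{X\otimes X'}(\zeta)=R_{X'}(\zeta)R_X(\zeta)$. The entries of $R_X(\zeta)$ in a basis of $S$ lie in the image of $Y$ in $\End X$. Followed by the flip, $R_X$ is a homomorphism $S\otimes X\to X\otimes S$.
\item[(ii)] $R_S=m!\,P$, where $P$ is the flip of $S\otimes S$.
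\item[(iii)] Let $X$ be $W^n(g)$ or $S^n(g)$, and for $0\le j\le m$ put
$$r_j(\zeta)=\prod_{i=0}^{j-1}(\zeta+g-h-m+i)\prod_{i=j}^{m-1}(\zeta+g+n-h-i).$$
Then $\prod_j(R_X(\zeta)-r_j(\zeta))=0$. If $X=W^n(g)$, or if $X=S^n(g)$ with $n\ge m$, then $R_X\ne0$ and every $r_j(0)$ is an eigenvalue of $R_X$.
\item[(iv)] If $X=W^n(g)$ and $g=h+m-p$ with $p\in\{0,\dots,m-1\}$, then $R_X\prod_{j\le p}(R_X-r_j(0))=0$.
\end{enumerate}
\end{Lemma}

Call $W^n(g)$ or $S^n(g)$ \emph{regular for $S$} if
$$g-1\notin I\qquad\text{and}\qquad g+n\notin I.$$
This says that all $r_j(0)$ are nonzero, and so it implies that $R_X$ is invertible. For $S^n(g)$ with $n\ge m$, it says that the two strings are not linked.

Now apply Lemma \ref{lemR} to the module $S\otimes X$, with an auxiliary copy of $S$ labelled $0$. Parts (i) and (ii) give
\begin{equation}\label{key}
R_{S\otimes X}=m!\,(R_X)_{0X}\,P_{0S}=m!\,P_{0S}\,(R_X)_{SX}.
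\end{equation}
The entries of $P_{0S}$ in the auxiliary space span $\End S$. Hence \emph{every submodule of $S\otimes X$ is stable under $(\End S)\,R_X$.}

\begin{Lemma}\label{strip}
If every factor of $X$ is regular for $S$, then $S\otimes X\cong X\otimes S$, and the submodules of $S\otimes X$ are exactly the $S\otimes X'$, where $X'$ is a submodule of $X$.
\end{Lemma}
\begin{Proof}
The operator $R_X$ is invertible, which gives the isomorphism. A submodule $U$ is stable under $R_X$. Its weight spaces are finite-dimensional, so $R_XU=U$. Therefore $U$ is stable under $\End S$, and $U=S\otimes X'$ for a subspace $X'$. For generic $u$ the operator $L_X(u)=L_{S\otimes X}(u)L_S(u)^{-1}$ preserves $\C^s\otimes U$. Hence $X'$ is a submodule.
\end{Proof}

\subsection{Irreducibility}
\begin{Th}\label{th2}
For arbitrary $\beta$ and $\lambda$, the module $\M_\mu$ is irreducible if and only if no $\lambda_a$ is an integer, no two of the strings $I_k$ are linked, and
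$$\eta_i\ne-1,\qquad\eta_i\ne N-\ell\qquad(1\le i\le\ell).$$
\end{Th}
\begin{Proof}
In each pair of factors of \eqref{M}, let $S$ be the finite-dimensional factor with the shorter string (either one in case of a tie), and let $X$ be the other factor. The conditions say that $W^{N-\ell}$ is irreducible and that in every pair $X$ is regular for $S$.

Assume this. Take a factor with the shortest string, move it to the first place, and remove it by Lemma \ref{strip}. Repeating, we reach $W^{N-\ell}(0)$. So $\M_\mu$ is irreducible.

Conversely, let $\M_\mu$ be irreducible. Then so are $W^{N-\ell}$ and the product of any two adjacent factors. For such a pair, $R_X$ is a nonzero homomorphism with irreducible source or irreducible target. It is thus injective or surjective, hence bijective on every weight space. By Lemma \ref{lemR}(iii), $X$ is regular for $S$, and the two factors can be exchanged. A sequence of such exchanges makes any given pair adjacent.
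\end{Proof}

\subsection{The lattice of submodules}
We first treat a pair which is not regular.

\begin{Prop}\label{res}
Let $W=W^n(g)$, where $g-1\in I$ and $g+n\notin I$. For a $\gl_s$-submodule $W'\subseteq W$ put $\K(W')=\ker R_W\cap(S\otimes W')$. The submodules of $S\otimes W$ are exactly the spaces
\begin{equation}\label{sub}
S\otimes W_1+\K(W_2),\qquad W_1\subseteq W_2\subseteq W,
\end{equation}
where $W_1,W_2$ are $\gl_s$-submodules. If $W$ is irreducible, then $\ker R_W$ is the only proper nonzero submodule.
\end{Prop}
\begin{Proof}
The spaces \eqref{sub} are submodules by Lemma \ref{lemR}(i). Write $R=R_W$ and $g=h+m-p$, where $0\le p<m$. Then $r_j(0)\ne0$ for $j\le p$, while $r_j(\zeta)$ has a simple zero at $0$ for $j>p$. By Lemma \ref{lemR}(iv), every $R$-stable subspace $U$ splits as $RU\oplus(U\cap\ker R)$.

Consider a weight space of $S\otimes W'$. By Lemma \ref{lemR}(iii), the characteristic polynomial of $R_W(\zeta)$ on it has the form $\prod_j(x-r_j(\zeta))^{d_j}$. So the determinant vanishes at $\zeta=0$ to order $\sum_{j>p}d_j$. By the splitting, this number is the dimension of the kernel of $R$ on the weight space. The Smith form over $\C[[\zeta]]$ therefore has only the entries $1$ and $\zeta$. Consequently
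$$R'=\lim_{\zeta\to0}\zeta R_W(\zeta)^{-1}\quad\text{exists, and}\quad R'(S\otimes W')=\K(W').$$

Let $U$ be a submodule of $S\otimes W$. Define $W_1$ and $W_2$ by
$$(\End S)\,RU=S\otimes W_1,\qquad(\End S)\,U=S\otimes W_2.$$
They are $\gl_s$-submodules because $U$ and $RU$ are. By \eqref{key}, $S\otimes W_1\subseteq U$, so $W_1\subseteq W_2$ and $U$ is $R$-stable. The splitting gives $U\subseteq S\otimes W_1+\K(W_2)$.

It remains to show that $\K(W_2)\subseteq U$. The operator $R_{S\otimes W}(\zeta)$ preserves $S\otimes U$, where this $S$ is the auxiliary copy, and it preserves the finite-dimensional weight spaces. So its inverse preserves $S\otimes U$ for small $\zeta\ne0$. The same then holds for
$$\lim_{\zeta\to0}\zeta R_{S\otimes W}(\zeta)^{-1}=\frac1{m!}\,P_{0S}R'_{0W}=\frac1{m!}\,R'_{SW}P_{0S}.$$
Taking entries in the auxiliary space gives $U\supseteq R'(\End S)\,U=\K(W_2)$.

The last claim follows since $R$ is nonzero and has the eigenvalue $0$.
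\end{Proof}

Call $\mu$ \emph{resonant} if $\eta_i=-1$ for some $i\le\ell$. Write $W=W^{N-\ell}(0)$ and $\M_\mu=V_\mu\otimes W$. The submodules of $W$ are listed in Lemma \ref{lemW}.

\begin{Th}\label{th3}
Let $\beta\notin\Q_{<0}$, and let $\lambda\in\C^s$ be arbitrary. The $\M_\mu$ are the joint eigenspaces of the Hamiltonians, and every submodule of $\Fo$ is the direct sum of its intersections with them.
\begin{enumerate}
\item[(i)] If $\mu$ is not resonant, the submodules of $\M_\mu$ are exactly the $V_\mu\otimes W'$, where $W'$ is a submodule of $W$.
\item[(ii)] If $\mu$ is resonant, exactly one string $I_k$ contains $-1$. Let $S=S^{m_k}(h_k)$, and let $V'$ be the product of the other factors of $V_\mu$. Then $\M_\mu\cong V'\otimes S\otimes W$, and its submodules are exactly the $V'\otimes U$ with $U$ of the form \eqref{sub}.
\end{enumerate}
In particular, if no $\lambda_a$ is an integer, then $\M_\mu$ is irreducible in case (i), and is a nonsplit extension of two irreducible modules in case (ii).
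\end{Th}
\begin{Proof}
Since $\alpha\notin\Q_{\le0}$, there is a $\Q$-linear map $\varphi:\C\to\Q$ with $\varphi(1)=1$ and $\varphi(\alpha)>0$. The sequence $\varphi(\eta_i)$, $i\ge1$, is strictly decreasing, and
\begin{equation}\label{gap}
\varphi(\eta_i)-\varphi(\eta_j)>1\qquad\text{whenever }\mu_i>\mu_j.
\end{equation}
For any $q\ge\ell$ we can rewrite \eqref{spec} as
$$\Delta_\mu(u)=\frac{u+N-q}{u}\,\frac{f_\mu(u+1)}{f_\mu(u)},\qquad f_\mu(u)=\prod_{i\le q}(u+\eta_i).$$
If $\Delta_\mu=\Delta_\kappa$, then for large $q$ the rational function $f_\mu/f_\kappa$ is periodic, hence equal to $1$. Ordering the roots by $\varphi$ gives $\mu=\kappa$. So the summands in Theorem \ref{th1} have distinct central characters, which proves the first statement.

By \eqref{gap}, any two factors of $V_\mu$ are regular for each other, so they can be permuted. Taking $j=\ell+1$ in \eqref{gap} shows that $N-\ell=\eta_{\ell+1}+1$ lies in no string. Also, at most one $\eta_i$ equals $-1$. Thus $W$ is regular for every factor of $V_\mu$, except for the one factor $S$ in case (ii). Place $S$ next to $W$ in that case, and remove the other factors one at a time by Lemma \ref{strip}. What remains is $W$, or the module $S\otimes W$ of Proposition \ref{res}.
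\end{Proof}

\begin{Th}\label{th4}
The module $\Fo$ is completely reducible if and only if \eqref{crit} holds. In that case $\Fo=\bigoplus_\mu\M_\mu$ is a sum of pairwise non-isomorphic irreducible modules.
\end{Th}
\begin{Proof}
The equation $\eta_i=-1$ reads $N+\alpha\mu_i=i-1$. So under \eqref{crit} no partition is resonant, and Theorems \ref{th1} and \ref{th3} give the decomposition.

Conversely, let $\Fo$ be completely reducible. The operator $\Ham$ is central and locally finite, so it is scalar on each irreducible submodule. By Theorem \ref{th1}, $\beta\notin\Q_{<0}$.

Choose a nonresonant $\mu$ with $N-\ell\ne-1$. If $N\ne-1$, take the empty partition; otherwise one of $(1)$ and $(2)$ will do. By Theorem \ref{th3}(i), $W^{N-\ell}$ is completely reducible. By Lemma \ref{lemW}, no $\lambda_a$ is an integer.

Finally, if $N+k\alpha=i-1$ for some integers $i,k\ge1$, then $\mu=(k^i)$ is resonant. This would make $\M_\mu$ a nonsplit extension, a contradiction.
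\end{Proof}

\subsection{Negative rational coupling}
For $\beta\in\Q_{<0}$ the strings may be linked. We now describe the composition factors of $\M_\mu$ in a way valid for all parameters.

By Lemma \ref{lemW}, the composition factors of $W^{N-\ell}$ are the nonzero modules $W_J$ with basis $\{|w\rangle:J(w)=J\}$. So $\M_\mu$ is filtered by the modules $V_\mu\otimes W_J(0)$. We omit the parameter $0$ below. Fix $J$, and let $C=\{a:\lambda_a\notin\Z\}$. Renumber the spins so that $J$ comes first and $C$ second.

If $|C|\le1$, all the sums $w_1+\dots+w_i$ are bounded above on $W_J$. Then $W_J$ is a highest weight module, and $V_\mu\otimes W_J$ is already a product of highest weight modules.

Let $|C|\ge2$. Put $c=\min C$, $C'=C\setminus\{c\}$, and $f_a=t_0^{ac}$ for $a\in C'$. Multiply $|w\rangle$ by $\prod_{a\in C'}\Gamma(w_a+1)$. In the new basis the coefficient in \eqref{W} for $a\ne b$ is a product of two factors. The first is $1$ if $a\in C'$ and $w_a+1$ otherwise. The second is $w_b$ if $b\in C'$ and $1$ otherwise. In particular, $f_a$ acts by a shift with coefficient $1$.

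For $x\in\C^{C'}$ these formulas define a module $Z_x$. Its weights have $w_a\in x_a+\Z$ for $a\in C'$, the same ranges as in $W_J$ for $a\notin C$, and $|w|=N-\ell$. For $x=(\lambda_a)_{a\in C'}$ we recover $W_J$.

Let $X\subset Z_0$ be the submodule given by $w_a\ge0$ for all $a\in C'$. By Lemma \ref{lemW} it has length at most two. Its sums $w_1+\dots+w_i$ are bounded above, so its composition factors are highest weight modules. Thus $V_\mu\otimes X$ lies in the category $\mathcal O$ of $\gl_s$ and has finite length.

The $f_a$ commute and are locally ad-nilpotent on $Y$, so we can form the Ore localization $Y[f^{-1}]$ at them. Put $f^x=\prod_af_a^{x_a}$. For each $y\in Y[f^{-1}]$, the element $\theta_x(y)=f^{-x}yf^x$ is polynomial in $x\in\Z^{C'}$. This defines automorphisms $\theta_x$ for all $x\in\C^{C'}$, as in \cite{Ma}. For a $Y$-module $L$, let $\Phi(L)$ be $L[f^{-1}]$ twisted by $\theta_x$ with $x=(\lambda_a)_{a\in C'}$.

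\begin{Th}\label{th5}
Let $\beta$ be arbitrary and $|C|\ge2$. The composition factors of $V_\mu\otimes W_J$, with multiplicities, are the modules $\Phi(L)$, where $L$ runs over those composition factors of $V_\mu\otimes X$ on which all $f_a$ are injective.
\end{Th}
\begin{Proof}
We have $X[f^{-1}]=Z_0$. Since $f_a$ is primitive and is nilpotent on $V_\mu$, also $(V_\mu\otimes X)[f^{-1}]=V_\mu\otimes Z_0$. For integral $x$, the element $f^x$ acts on this space as $(1\otimes f^x)\,G(x)$, where
$$G(x)=\prod_{a\in C'}(1+f_a\otimes f_a^{-1})^{x_a}$$
is polynomial in $x$ and invertible for all $x$.

Identify $Z_x$ with $Z_0$ by shifting the labels $w$. For integral $x$ this identification is $f^{-x}$. So $G(x)$ intertwines the twist of $V_\mu\otimes Z_0$ by $\theta_x$ with $V_\mu\otimes Z_x$. This is a polynomial identity in $x$, hence it holds for all $x$. Therefore $\Phi(V_\mu\otimes X)\cong V_\mu\otimes W_J$.

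The functor $\Phi$ is exact. On an irreducible $L$ each $f_a$ is either injective or locally nilpotent. So $\Phi(L)$ is an irreducible $Y[f^{-1}]$-module if all $f_a$ are injective, and is zero otherwise.

It remains to show that every $Y$-submodule $U$ of $V_\mu\otimes W_J$ is stable under the $f_a^{-1}$. Both $E^{ac}$ and $E^{ca}$ are bijective on $W_J$ and nilpotent on $V_\mu$. Hence they are bijective on the tensor product. The weight spaces of $U$ of weights $\nu$ and $\nu+\epsilon_a-\epsilon_c$ thus have the same finite dimension, and $f_aU=U$.
\end{Proof}

\noindent{\bf Remark.} Multiplicities in products of highest weight evaluation modules are governed by Kazhdan--Lusztig polynomials, by a conjecture of Brundan and Kleshchev \cite{BK} proved by Losev \cite{Lo}. None of our proofs uses this result.

\section*{Appendix}
\subsection*{A.1\quad Calculation of the $R$-matrix}
We prove Lemma \ref{lemR}. The Yangian relations are equivalent to
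\begin{equation}\label{YB}
(u-v+P_{12})L_1(u)L_2(v)=L_2(v)L_1(u)(u-v+P_{12}).
\end{equation}
At $u=v+1$ this shows that $L_2(v)L_1(v+1)$ preserves symmetric tensors, and hence so does $L_1(v)L_2(v+1)$. Therefore $R_X(\zeta)$ preserves $S\otimes X$. The first two claims of (i) follow from the definition.

At $v=-h$, equation \eqref{YB} says that $L_X(-h)$ intertwines $\C^s(h)\otimes X$ with $X\otimes\C^s(h)$. The symmetric tensors in $\C^s(h+m-1)\otimes\dots\otimes\C^s(h)$ form the submodule $S^m(h)$. Indeed, on symmetric tensors
$$(v+P_{0m})\Bigl(v+1+\sum_{i<m}P_{0i}\Bigr)=(v+1)\Bigl(v+\sum_{i\le m}P_{0i}\Bigr),$$
and we use induction on $m$. Moving the $m$ factors through $X$ one by one completes the proof of (i).

Let $X=S^n(g)$ with $n\ge m$. Realize $S$ and $X$ as polynomials in $x_a$ and $y_a$. As a $\gl_s$-module, $S\otimes X$ is multiplicity free, with highest vectors
$$\omega_j=(x_1y_2-x_2y_1)^jx_1^{m-j}y_1^{n-j},\qquad0\le j\le m.$$
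So $R_X$ acts on the $j$-th component by a scalar $r_j$. Directly, $r_0=\prod_{i=0}^{m-1}(g+n-h-i)$. The operator $(u+h)(u+g)t^{12}(u)$ acts on $S\otimes X$ as
$$(u+h)y_1\partial_{y_2}+(u+g)x_1\partial_{x_2}+x_1\sum_cy_c\,\partial_{x_c}\partial_{y_2},$$
and sends $\omega_j$ to $-j(g-h-m+j-1)\,\omega_{j-1}$. On $X\otimes S$ the last term is replaced by $y_1\sum_cx_c\,\partial_{y_c}\partial_{x_2}$, and $\omega_j$ goes to $-j(g+n-h-j+1)\,\omega_{j-1}$. By (i),
$$(g-h-m+j-1)\,r_{j-1}=(g+n-h-j+1)\,r_j.$$
This gives $r_j=r_j(0)$ for generic $g$, and hence for all $g$. Introducing $\zeta$ amounts to shifting $g$. For $X=S$ we get $r_j=(-1)^jm!$, which proves (ii).

The weight space of weight $\nu$ in $S\otimes W^n(g)$ has the basis $|w\rangle\otimes|\nu-w\rangle$, where $w\in\Z^s_{\ge0}$ and $|w|=m$. In this basis $R_X(\zeta)$ is polynomial in $\nu$. For integers $\nu_a\ge m$ it coincides with the matrix for $S\otimes S^n(g)$, which is diagonalizable with eigenvalues $r_j(\zeta)$. The $j$-th component contributes
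$$\dim S^j-\dim S^{j-1}=\binom{j+s-2}{j}\ge1$$
dimensions to this weight space. Continuation at fixed $g$ gives the characteristic polynomial and the identities in (iii) and (iv). The identity in (iii) descends to every quotient $S^n(g)$.

Finally, the entry of $R_X$ from $e_1^{\otimes m}$ to $e_2^{\otimes m}$ is $(E^{12})^m$. This operator is nonzero on $W^n$, and on $S^n$ for $n\ge m$.

\subsection*{A.2\quad Jordan blocks}
Consider the subspace of $\Fo_\nu$ formed by the polynomials in $p_n=\sum_ap_{n,a}$. In the finite system these are the states with totally symmetric spin part. On them $\Ham$ is the scalar Sutherland operator, up to a constant in each degree \cite{B,KMS}. By continuation, for every $\nu$ this subspace is $\Ham$-invariant, and in degree $d$ the operator $\Ham$ differs by a scalar from the Laplace--Beltrami operator $\Box(\beta)=\Box'+\beta\Box''$ on symmetric functions.

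We use two standard facts; see \cite[Section VI.10]{Mac} and \cite{St}. First, $\Box(\beta)$ is triangular in the monomial basis, with diagonal entries $b_\mu(\beta)=\sum_i\mu_i(\mu_i-2\beta i)$, and its eigenvectors for generic $\beta$ are the Jack functions $P_\mu\in m_\mu+\sum_{\kappa<\mu}\C(\beta)m_\kappa$. Second, the coefficient of $m_{(1^d)}$ in $P_\mu$ is
$$d!\Big/\prod_{\text{cells of }\mu}(\alpha\cdot\mathrm{arm}+\mathrm{leg}+1).$$

Let $\beta_0=-q/p$ with positive integers $p,q$, and take $\mu=(q+1,1^{p-1})$. The corner cell contributes the factor $\alpha q+p$, so $P_\mu$ has a pole at $\beta_0$. With $\zeta=\beta-\beta_0$, write
$$P_\mu=\zeta^{-r}(v_0+\zeta v_1+\cdots),\qquad r\ge1,\quad v_0\ne0.$$
Only $m_\kappa$ with $\kappa<\mu$ occur in $v_0$. Put $b=b_\mu(\beta_0)$ and $b'_\kappa=-2\sum_ii\kappa_i$. The eigenvalue equation gives
$$(\Box(\beta_0)-b)v_0=0,\qquad(\Box(\beta_0)-b)v_1+(\Box''-b'_\mu)v_0=0.$$

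Suppose that $\Box(\beta_0)$ is diagonalizable, and let $\Pi$ be its spectral projector for $b$. Then $\Pi(\Box''-b_\mu')v_0=0$. Let $\kappa$ be maximal among the partitions occurring in $v_0$. The first equation gives $b_\kappa(\beta_0)=b$. Being a polynomial in $\Box(\beta_0)$, the projector $\Pi$ is triangular, with diagonal entry $1$ at $\kappa$. Comparing coefficients of $m_\kappa$ gives $b'_\kappa=b'_\mu$. This is impossible for $\kappa<\mu$. Hence $\Ham$ is not diagonalizable at $\beta_0$, for any $\lambda$.

\end{document}
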